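\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ol}{\overline}
\newcommand{\nr}{\Vert}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
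\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Optimal stability in a mixed Serrin-type problem]
{Optimal stability in a mixed Serrin-type problem \\ in a half-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om$ be a Lipschitz subdomain of a half-ball of $\RR^N$. Let $u$ solve $\De u=N$ in $\Om$, with a Steklov condition on the part of $\pa\Om$ lying on the unit sphere and with $u=0$ on the remaining part $\Si$. Magnanini and Poggesi bounded the uniform distance of $\Si$ from a sphere by a power of $\de=\nr u_\nu^2-R^2\nr_{L^1(\Si)}$, with exponent $1/(N+1)$ for $N\ge3$ and any exponent below $1/3$ for $N=2$. Under the same assumptions, we obtain the rates $\de^{1/(N-1)}$ and $\de\log(1/\de)$, and we show that they are optimal. More generally, we find the optimal rate for the deviation in $L^p(\Si)$, for every $1\le p\le\infty$ and $N\ge2$. All these rates come from a single linear estimate in a Lorentz-type norm. As a by-product, we obtain linear stability for the classical Serrin problem in terms of the oscillation of $u_\nu$, in any dimension.
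\end{abstract}

\maketitle

\section{Introduction}

Denote by $B$ the open unit ball of $\RR^N$, $N\ge2$, by $S$ its boundary, and by $B_+$ the half-ball $B\cap\{x_N>0\}$. We deal with domains $\Om\subset B_+$ whose boundary $\Ga$ splits into three disjoint parts: a smooth hypersurface $\Si\subset B$, a relatively open subset $T$ of $S$, and their common boundary $\La$, which is an $(N-2)$-dimensional $C^1$ submanifold of $S$. The case $T=\La=\varnothing$ is allowed. With $\nu$ the exterior unit normal, let $u$ solve
\begin{equation}\label{problem}
\De u=N \ \text{ in } \Om,\qquad u=0 \ \text{ on } \Si,\qquad u_\nu=u \ \text{ on } T.
\end{equation}

Guo and Xia \cite{GX} proved for \eqref{problem} a counterpart of the theorem of Serrin \cite{Se,We}. If $T\ne\varnothing$, $u\in W^{1,\infty}(\Om)\cap W^{2,2}(\Om)$, and $u_\nu$ equals a constant $R$ on $\Si$, then $\Si$ lies on a sphere of radius $R$ whose center $z$ satisfies $|z|^2=1+R^2$. That is, $\Si$ is a spherical cap orthogonal to $S$. The only possible value of the constant is
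\begin{equation}\label{def-R}
R=N\,\frac{\int_\Om x_N\,dx}{\int_\Si x_N\,dS_x}=\frac{\int_\Si x_N\,u_\nu\,dS_x}{\int_\Si x_N\,dS_x}
\end{equation}
(see \cite[Proposition 2.4]{MP4} and its proof). From now on, $R$ is defined by \eqref{def-R}.

The stability of this result was investigated by Magnanini and Poggesi \cite{MP4}, under the following assumption.

\begin{itemize}
\item[(H)] The solution $u$ belongs to $W^{1,\infty}(\Om)\cap W^{2,2}(\Om)$, and its Lipschitz constant on $\ol\Om$ is at most $L$. Moreover, $\Om$ satisfies the \emph{$(\te,a)$-uniform interior cone condition}: to each $x\in\Ga$ there corresponds a unit vector $\om$ such that $w+\cC_\om\subset\Om$ for all $w\in\ol\Om\cap B_a(x)$, where $\cC_\om=\{y:\lan y,\om\ran>|y|\cos\te,\ |y|<a\}$.
\end{itemize}

For a suitable point $z$, they estimated the difference of the radii
$$
\rho_e=\max_{x\in\ol\Si}|x-z|,\qquad \rho_i=\min_{x\in\ol\Si}|x-z|
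$$
in terms of $\de=\nr u_\nu^2-R^2\nr_{1,\Si}$. Their rate improves if $\Om$ keeps a fixed distance from $\{x_N=0\}$, or if it satisfies a strong interior sphere condition. The table lists their rates for small $\de$ (with $0<\eta<1$ arbitrary), together with those proved here.

\begin{center}
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{l|c|c|c}
 & $N=2$ & $N=3$ & $N\ge4$\\ \hline
(H), \cite[Thm.~4.9]{MP4} & $\de^{1/(3+2\eta)}$ & $\de^{1/4}$ & $\de^{1/(N+1)}$\\
(H), one extra condition, \cite[Thms.~1.1, 1.2]{MP4} & $\de^{1/2}\log\frac1\de$ & $\de^{1/3}$ & $\de^{1/N}$\\
(H), both extra conditions, \cite[Thm.~1.3]{MP4} & $\de^{1/2}$ & $\de^{1/2}\log\frac1\de$ & $\de^{1/(N-1)}$\\ \hline
(H), this paper (optimal) & $\de\log\frac1\de$ & $\de^{1/2}$ & $\de^{1/(N-1)}$
\end{tabular}
\end{center}

Related mixed problems have been studied since. Capillary caps in a half-ball are characterized in \cite{JLXZ1}, H\"older-type stability in a half-space is proved in \cite{JLXZ2,Li}, and linear stability for an $L^2$-type distance in convex cones is proved in \cite{PPR}. To our knowledge, the rates of \cite{MP4} are the best available for \eqref{problem}.

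Our main estimate is linear. To state it, for a function $g$ on $\Si$ we let $g^*$ be the decreasing rearrangement of $|g|$, extended by zero beyond $|\Si|$, and we set
$$
g^{**}(s)=\frac1s\int_0^s g^*(\si)\,d\si,\qquad \nr g\nr_{*}=\int_0^1 g^{**}(t^{N-1})\,dt .
$$
This is a norm for the Lorentz space $L^{N-1,1}(\Si)$ if $N\ge3$, and for $L\log L(\Si)$ if $N=2$ (see \cite{BS}).

\begin{thm}[Linear stability]\label{thm:main}
Let $N\ge2$ and assume {\rm(H)}. There is a point $z\in\RR^N$, with $|z|^2=1+R^2$ if $T\neq\varnothing$, such that
$$
\max_{x\in\ol\Om}\Bigl|u(x)-\frac{|x-z|^2-R^2}{2}\Bigr|+\max_{x\in\ol\Si}\bigl||x-z|-R\bigr|\le C\,\nr u_\nu^2-R^2\nr_{*},
$$
where $C=C(N,\te,a,L)$.
\end{thm}

In particular, the comparison sphere has exactly the radius $R$ and, if $T\ne\varnothing$, is exactly orthogonal to $S$. For $1\le p\le\infty$ and $\de>0$, we now define
$$
\Psi_{N,p}(\de)=\begin{cases}
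\de^{p/(N-1)} & \text{if } p<N-1,\\
\de\,\log(e+1/\de) & \text{if } p=N-1,\ N=2,\\
\de\,[\log(e+1/\de)]^{(N-2)/(N-1)} & \text{if } p=N-1,\ N\ge3,\\
\de & \text{if } p>N-1,
\end{cases}
$$
and we put $\Psi_{N,p}(0)=0$.

\begin{thm}[Stability for $L^p$ deviations]\label{thm:Lp}
Let $N\ge2$ and $1\le p\le\infty$, assume {\rm(H)}, and let $z$ be given by Theorem \ref{thm:main}. Then
$$
\rho_e-\rho_i\le C\,\Psi_{N,p}\bigl(\nr u_\nu^2-R^2\nr_{p,\Si}\bigr),\qquad C=C(N,p,\te,a,L).
$$
\end{thm}

Under (H), neither the exponents nor the powers of the logarithm can be improved.

\begin{thm}[Optimality]\label{thm:sharp}
Let $N\ge2$ and $1\le p\le\infty$. There are a constant $c>0$ and domains $\Om_r\subset B\cap\{x_N>1/4\}$, defined for small $r>0$, with the following properties. They have $T\ne\varnothing$ and satisfy {\rm(H)} with $\te,a,L$ independent of $r$. The deviations $\de_r=\nr u_\nu^2-R^2\nr_{p,\Si}$ are positive and tend to $0$ with $r$. Finally,
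$$
\rho_e-\rho_i\ge c\,\Psi_{N,p}(\de_r)\quad\text{for every } z\in\RR^N.
$$
\end{thm}

We do not claim optimality in classes of uniformly smoother domains.

When $T=\varnothing$, we are in the setting of the classical Serrin problem. Its stability was studied in \cite{ABR,BNST,CMV,MP1,MP2,MP3}, among others. For $L^2$ deviations and uniformly smooth domains, the bounds for $\rho_e-\rho_i$ in \cite{MP2,MP3} are linear if $N=2$, nearly linear if $N=3$, and of H\"older type if $N\ge4$. Linear estimates in all dimensions are known for an integral distance \cite{Fe}, and for deviations measured in H\"older norms \cite{GO}. Theorem \ref{thm:Lp} gives a linear bound for $\rho_e-\rho_i$ whenever $p>N-1$. For $p=\infty$, even the dependence on $L$ disappears.

\begin{cor}[The classical Serrin problem]\label{cor:serrin}
Let $\Om\subset\RR^N$ be a bounded smooth domain of diameter $d_\Om$ which satisfies the $(\te,a)$-uniform interior cone condition. Let $\De u=N$ in $\Om$ and $u=0$ on $\Si=\Ga$. Then, for some $z\in\RR^N$,
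$$
\rho_e-\rho_i\le C\,\bigl(\max_\Ga u_\nu-\min_\Ga u_\nu\bigr),\qquad C=C(N,\te,a/d_\Om).
$$
\end{cor}

For Alexandrov's theorem, and within uniformly smooth classes, the analogue of this corollary is due to Ciraolo and Vezzoni \cite{CV}, and optimal exponents for $L^p$ deviations are due to Gon\c calves da Silva and Poggesi \cite{GP}.

Let us describe the proof. As in \cite{MP1,MP4}, we work with Weinberger's $P$-function and with the harmonic function $h=Q-u$, where $Q$ is a quadratic polynomial. The integral identity of \cite{MP4} bounds a quantity that is quadratic in $h$ by the first power of $\de$. To get a linear estimate, we instead treat the two signs of $h$ separately. The boundary condition for $h$ on $\Si$ is nonlinear, but it implies two linear inequalities. The first is an upper bound for $h_\nu$, which controls $\max h$ by De Giorgi's truncation method, combined with rearrangements in the spirit of \cite{Ta}. The second is a lower bound for $\lan\na Q,\na h\ran$, which controls $\min h$ once it has been propagated inside $\Om$. For this step we introduce a modification of the $P$-function that satisfies the Steklov condition on $T$. Finally, a localized version of the identity of \cite{MP4} shows that the remaining lower order term can be absorbed by moving the center of $Q$. The use of a gradient bound to control one side of a free boundary, and the scheme of improving the comparison function, are inspired by the regularity theory of the one-phase problem \cite{AC,DS}.

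Section \ref{sec:identities} contains the identities, and Section \ref{sec:rough} a preliminary non-optimal estimate. The two one-sided bounds are proved in Section \ref{sec:uniform}, and the results stated above in Section \ref{sec:stability}. Appendix \ref{app} contains a geometrical lemma on the size of $T$.

\section{Integral identities and a modified $P$-function}\label{sec:identities}

Until the end of Section \ref{subsec:proofs} we assume (H) and, without loss of generality, that $L\ge1$. The letters $C$ and $c$ stand for positive constants that depend only on $N,\te,a,L$ and may vary from line to line. A quantity is \emph{small} if it is less than a suitable constant of this kind. We set
$$
U=-u,\qquad P=\frac12|\na u|^2-u-\frac{R^2}2,\qquad f=\frac{u_\nu^2-R^2}{2}\ \text{ on }\Si,\qquad \ve=\nr f\nr_{1,\Si},
$$
so that $P=f$ on $\Si$. The function $u$ is smooth on $\ol\Om\setminus\La$. Writing $\de_A$ for the distance from a set $A$, we have
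\begin{equation}\label{growth}
\tfrac12\,\de_\Si^2\le U\le L\,\de_\Si\quad\text{on }\ol\Om,
\end{equation}
where the first inequality is \cite[Lemma 4.2]{MP4}. In particular, $0\le u_\nu\le L$ on $\Si$.

Given $z\in\RR^N$ and $\varrho\in\RR$, let $Q(x)=\frac12(|x-z|^2-\varrho)$ and $h=Q-u$. Then $h$ is harmonic, $\na^2h=I-\na^2u$ does not depend on $Q$, and
\begin{gather}
P=\frac{\varrho-R^2}{2}+h-\lan\na Q,\na h\ran+\frac12|\na h|^2,\label{P-h}\\
\na P=-\na^2h\,\na u,\qquad \De P=|\na^2h|^2,\label{P-der}\\
\lan x,\na Q\ran-Q=\tfrac12\,(1+\varrho-|z|^2)\quad\text{on } S.\label{Q-S}
\end{gather}

Let $\ell$ be an affine function. We call the pair $(\ell,Q)$ \emph{compatible} if $\ell_\nu=\ell$ and $Q_\nu=Q$ on $T$. For instance, the pair
\begin{equation}\label{pair0}
\ell=x_N,\qquad Q=\tfrac12\,(1+|x|^2),
\end{equation}
used in \cite{GX,MP4}, is always compatible. For a compatible pair, $\lan x,\na h\ran-h$ vanishes on $T$. Its gradient $\na^2h\,x$ is therefore normal to $T$, that is,
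\begin{equation}\label{hess-T}
\na^2h\,\nu=h_{\nu\nu}\,\nu\quad\text{on }T,\qquad\text{where } h_{\nu\nu}=\lan\na^2h\,\nu,\nu\ran .
\end{equation}
For $w\in\{u,h,Q\}$, the vector field
$$
X^w=\ell\,\na w-w\,\na\ell
$$
is tangent to $T$ and has divergence $\ell\,\De w$.

\begin{lem}[Integral identities]\label{lem:identities}
If $(\ell,Q)$ is compatible, then
\begin{equation}\label{identity}
\int_\Om\ell\,U\,|\na^2h|^2dx=-\int_\Si f\,\lan X^h,\nu\ran\,dS_x=\int_\Si\ell\,u_\nu f\,dS_x-N\int_\Om\ell\,P\,dx.
\end{equation}
Moreover, if $\phi\in C^2([0,\infty))$ vanishes near $0$, then
\begin{equation}\label{identity-loc}
\int_\Om\ell\,\phi(U)\,|\na^2h|^2dx=-\int_\Om\phi''(U)\,P\,\lan X^h,\na u\ran\,dx.
\end{equation}
\end{lem}

For the pair \eqref{pair0}, formula \eqref{identity} amounts to the fundamental identity and the Pohozaev-type identity of \cite[Section 2]{MP4}; the latter comes from \cite{GX}.

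\begin{proof}
Let $X$ be either $X^h$ or $-X^u$. The Jacobian matrix of $X^w$ is the sum of $\ell\,\na^2w$ and a skew-symmetric matrix. Since $h$ is harmonic, it follows that $\dv(\na^2h\,X)=\ell\,|\na^2h|^2$. By \eqref{hess-T}, the field $\na^2h\,X$ is tangent to $T$. Thus, for any Lipschitz function $\phi$ vanishing near $0$, the divergence theorem and \eqref{P-der} give
$$
\int_\Om\ell\,\phi(U)\,|\na^2h|^2dx=\int_\Om\phi'(U)\,\lan\na^2h\,X,\na u\ran\,dx=-\int_\Om\phi'(U)\,\lan X,\na P\ran\,dx .
$$
For $X=X^h$ and $\phi\in C^2$, one more integration by parts yields \eqref{identity-loc}. Next, take $\phi(s)=(s-\si)_+$ and let $\si\to0^+$. As $P\in W^{1,2}(\Om)$, the last member tends to $-\int_\Om\lan X,\na P\ran\,dx$. Integrating this by parts for both choices of $X$, we get \eqref{identity}.
\end{proof}

The normal derivative of $P$ on $T$ involves second derivatives of $u$. The following correction cancels them.

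\begin{lem}[A modified $P$-function]\label{lem:Z}
If $(\ell,Q)$ is compatible, the function
$$
Z=\ell\,P+u\,\lan\na\ell,\na h\ran
$$
belongs to $W^{1,2}(\Om)\cap L^\infty(\Om)$ and satisfies
$$
\De Z=\ell\,|\na^2h|^2+N\lan\na\ell,\na h\ran\ \text{ in }\Om,\qquad Z=\ell f\ \text{ on }\Si,\qquad Z_\nu=Z\ \text{ on }T.
$$
\end{lem}

\begin{proof}
In $\De Z$, the terms $2\lan\na\ell,\na P\ran$ and $2\lan\na^2h\,\na\ell,\na u\ran$ cancel, by \eqref{P-der}. On $T$, \eqref{P-der} and \eqref{hess-T} give $P_\nu=-u\,h_{\nu\nu}$ and $\pa_\nu\lan\na\ell,\na h\ran=\ell\,h_{\nu\nu}$. Hence $Z_\nu=\ell_\nu P+u_\nu\lan\na\ell,\na h\ran=Z$. The other assertions are clear.
\end{proof}

\section{Sobolev-type bounds and a first estimate}\label{sec:rough}

A domain $E\subset B$ with the $(\te,a)$-uniform interior cone condition is a Lipschitz domain with controlled constants \cite{Ch}. Hence, with $C$ depending only on $N,\te,a$,
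\begin{gather}
|\pa E|\le C,\qquad |\{x\in E:\de_{\pa E}(x)<\si\}|\le C\si,\label{tube}\\
\nr w\nr_{1,\pa E}+\nr w\nr_{N/(N-1),E}\le C\,\nr w\nr_{W^{1,1}(E)},\label{trace}\\
\nr w-w_E\nr_{2,E}\le C\,\nr\de_{\pa E}\na w\nr_{2,E},\qquad \nr w-w_E\nr_{\infty,E}\le C\,\nr\na w\nr_{2N,E},\label{HP}
\end{gather}
where $w_E$ is the mean value of $w$ on $E$. For the Hardy--Poincar\'e and Morrey inequalities \eqref{HP} with this dependence of the constants, see \cite[Lemmas 3.1 and 3.4]{MP4}.

By the cone condition, we can fix $x_*\in\Om$ with $\de_\Ga(x_*)\ge c$. From \eqref{growth}, \eqref{def-R} and \eqref{tube}, we then get
$$
U(x_*)\ge c,\qquad c\le R\le L,\qquad \ve\le C f^{**}(1)\le C\,\nr f\nr_* .
$$
If $x\in\Om\cup T$ and $r=\de_\Si(x)$, the connected set $B_r(x)\cap B$ meets $\Om$ and misses $\Ga$. Thus $B_r(x)\cap\ol B\subset\Om\cup T$. So $\Om\cup T$ is relatively open in $\ol B$, with relative boundary $\ol\Si$, and we have the following property.
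\begin{itemize}
\item[(C)] Let $K$ be a convex set that contains $x_*$ and misses $\ol\Si$. If $K\subset\ol B$, or if $T=\varnothing$, then $K\subset\Om\cup T$.
\end{itemize}

The set of admissible centers is
$$
\cZ=\{z\in\RR^N:|z|^2=1+R^2\}\ \text{ if }T\ne\varnothing,\qquad \cZ=\RR^N\ \text{ if }T=\varnothing.
$$
For $z\in\cZ$, we define
$$
Q_z(x)=\tfrac12\,(|x-z|^2-R^2),\qquad h_z=Q_z-u,\qquad D_z=\max_{\ol\Om}|h_z|+\ve .
$$
The next result serves only to enter the regime in which $D_z$ is small. The first part of its proof follows the method of \cite{MP4}.

\begin{prop}[A first estimate]\label{prop:rough}
If $\ve$ is small, the following statements hold.

{\rm(i)} There is $z\in\cZ$ such that $D_z\le C\ve^{1/(4N)}$.

{\rm(ii)} Let $T\ne\varnothing$, and let $w\in C^2(\Om\cup T)$ be harmonic. If $w_\nu-w$ equals a constant $\ka$ on $T$, then $|\ka|\le C\,\nr w\nr_{1,\Om}$.
\end{prop}

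\begin{proof}
We use \eqref{identity} with the pair \eqref{pair0}. Since $x_N\ge\de_\Ga$ and $U\ge\de_\Ga^2/2$ in $\Om$, we find
\begin{equation}\label{rough1}
\int_\Om\de_\Ga^3\,|I-\na^2u|^2dx+\Bigl|\int_\Om x_NP\,dx\Bigr|\le C\ve .
\end{equation}
The field $x-\na u$ is harmonic and bounded by $1+L$, so $\de_\Ga|I-\na^2u|\le C$. Splitting $\Om$ into $\{\de_\Ga\ge\si\}$ and $\{\de_\Ga<\si\}$, we obtain
$$
\int_\Om\de_\Ga^2\,|I-\na^2u|^2dx\le C\inf_{\si>0}\,(\ve/\si+\si)\le C\ve^{1/2}.
$$
Let $z_0$ be the mean value of $x-\na u$ on $\Om$. Let $Q_0=\frac12(|x-z_0|^2-\varrho)$, where $\varrho$ is chosen so that $h_0=Q_0-u$ has mean value zero. Then $|\na h_0|\le C$, and \eqref{HP} gives first $\nr\na h_0\nr_{2,\Om}^2\le C\ve^{1/2}$ and then
$$
\max_{\ol\Om}|h_0|+\nr\na h_0\nr_{2,\Om}\le\eta,\qquad\text{where }\eta=C\ve^{1/(4N)}.
$$
Inserting \eqref{P-h} into \eqref{rough1}, we get $|\varrho-R^2|\le C\eta$. If $T=\varnothing$, (i) follows with $z=z_0$.

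Let $T\neq\varnothing$. For small $\ve$ we have $Q_0(x_*)\le-c<-\eta$, and (C) gives
\begin{equation}\label{rough2}
\{x\in\ol B:Q_0(x)<-\eta\}\subset\Om\cup T.
\end{equation}
As $0\notin\Om\cup T$, it follows that $\frac12|z_0|^2=Q_0(0)-Q_0(z_0)\ge-\eta-Q_0(x_*)\ge c$. Put $y=z_0/|z_0|$. By Lemma \ref{lem:T}, there is $x\in\ol T$ with $|x-y|\ge a/2$. Since $Q_0(x)\le\eta$, we have
$$
Q_0(y)=Q_0(x)-\tfrac12|z_0|\,|x-y|^2\le-c .
$$
By \eqref{rough2} and \eqref{growth}, $y\in T$ and $\de_\Si(y)\ge c$.

We can thus choose a smooth function $\vp\ge0$, supported in $B_c(y)$ and homogeneous of degree one near $S$, such that $\int_T\vp\,dS_x\ge c$ and $|\De\vp|\le C$. As $\vp_\nu=\vp$ on $T$, Green's formula gives $\ka\int_T\vp\,dS_x=-\int_\Om w\,\De\vp\,dx$. This proves (ii).

Finally, (ii) with $w=h_0$ and \eqref{Q-S} show that $|1+\varrho-|z_0|^2|\le C\eta$. Hence (i) holds with $z=\sqrt{1+R^2}\,y$.
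\end{proof}

\section{Uniform bounds for the harmonic function}\label{sec:uniform}

In this section we fix $z\in\cZ$ and write $Q,h,D$ for $Q_z,h_z,D_z$. We assume that $D$ is positive and small. In place of the weight $x_N$, which may degenerate, we take
$$
\ell(x)=\lan z,x\ran\ \text{ if }T\ne\varnothing,\qquad \ell\equiv1\ \text{ if }T=\varnothing .
$$
The pair $(\ell,Q)$ is compatible. If $T\neq\varnothing$, then $X^Q$ is tangent to the whole of $S$, and $\ell=\frac12(1+|x|^2)-Q$. Since $Q\le D$ on $\ol\Om$, in both cases we have
$$
|z|\le C,\qquad \tfrac14\le\ell\le C\quad\text{and}\quad|\na h|\le C\quad\text{in }\Om .
$$
Moreover, $|\na Q|^2=R^2+2Q$, and hence
\begin{equation}\label{transversal}
\lan X^Q,\na Q\ran\ge c\quad\text{and}\quad|X^Q|\ge c\qquad\text{wherever $|Q|$ is small.}
\end{equation}
Our goal is the following estimate.

\begin{thm}\label{thm:sup}
If $z\in\cZ$ and $D_z$ is small, then $D_z\le C\,\bigl(\nr h_z\nr_{W^{1,1}(\Om)}+\nr f\nr_*\bigr)$.
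\end{thm}

We shall use that $f^{**}$ is non-increasing and that (see \cite[Chapter 2]{BS})
\begin{equation}\label{rearr}
\int_E|f|\,dS_x\le s f^{**}(s)\ \text{ if }|E|\le s,\qquad
f^{**}(s)=f^*(s)+\frac1s\int_\Si\bigl(|f|-f^*(s)\bigr)_+dS_x .
\end{equation}

\subsection{The bound from above}

\begin{lem}\label{lem:upper}
We have
\begin{equation}\label{energy}
\nr\na h\nr_{2,\Om}\le CD.
\end{equation}
Moreover, for every small $s>0$,
$$
\max_{\ol\Om}h\le C\,\bigl(s^{-N}\nr h\nr_{W^{1,1}(\Om)}+sD+\nr f\nr_*\bigr).
$$
\end{lem}

\begin{proof}
On $\Si$ we have $|x-z|=\sqrt{R^2+2h}\le R+h/R$, so that
$$
h_\nu\le|x-z|-u_\nu\le\frac{h+2|f|}{R}.
$$
On $T$ we have $h_\nu=h$. Extending $f$ by zero to $\Ga$, we get
\begin{equation}\label{one-sided}
h_\nu\le C\,(D+|f|)\quad\text{a.e. on }\Ga .
\end{equation}
Now $\int_\Om|\na h|^2dx=\int_\Ga(h+D)\,h_\nu\,dS_x$, with $0\le h+D\le2D$. Since $\ve\le D$, \eqref{energy} follows.

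Next, define
$$
M(k)=|\Ga\cap\{h>k\}|+|\Om\cap\{h>k\}|^{(N-1)/N}.
$$
Suppose that $M(k)\le r^{N-1}$ for some small $r>0$. For $k'>k$, let $w=\min\{(h-k)_+,k'-k\}$. By \eqref{one-sided} and \eqref{rearr},
$$
\int_\Om|\na w|^2dx=\int_\Ga w\,h_\nu\,dS_x\le C\,(k'-k)\,r^{N-1}\bigl[D+f^{**}(r^{N-1})\bigr].
$$
The set $\Om\cap\{w>0\}$ has volume at most $r^N$. Thus $\nr w\nr_{1,\Om}\le r\,\nr w\nr_{N/(N-1),\Om}$, and this term can be absorbed in \eqref{trace}. We obtain
$$
(k'-k)\,M(k')\le C\,\nr\na w\nr_{1,\Om}\le C\,r^{N/2}\,\nr\na w\nr_{2,\Om}.
$$
The last two formulas show that, for a suitably large $C$,
$$
M(k')\le(r/2)^{N-1}\qquad\text{if}\quad k'=k+C\,r\,\bigl[D+f^{**}(r^{N-1})\bigr].
$$
By \eqref{trace} and Chebyshev's inequality, $M(k_0)\le s^{N-1}$ for $k_0=Cs^{-N}\nr h\nr_{W^{1,1}(\Om)}$. Iterating with $r_j=2^{-j}s$, we conclude that
$$
\max_{\ol\Om}h\le k_0+C\sum_{j\ge0}r_j\bigl[D+f^{**}(r_j^{N-1})\bigr]\le k_0+C\,sD+C\int_0^sf^{**}(t^{N-1})\,dt. \qedhere
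$$
\end{proof}

\subsection{An estimate on boundary layers}

Let $\cL w=\dv(\ell^2\na w)$. Division by $\ell$ turns the Steklov condition into a Neumann condition:
$$
\cL(w/\ell)=\ell\,\De w\ \text{ in }\Om,\qquad (w/\ell)_\nu=(w_\nu-w)/\ell\ \text{ on }T.
$$
Given non-negative functions $F\in W^{1,2}(\Om)\cap C(\Om\cup T)$ and $g\in L^1(\Om)$, we call $F$ a \emph{subsolution with source $g$} if
$$
\int_\Om\ell^2\lan\na F,\na\vp\ran\,dx\le\int_\Om g\,\vp\,dx
$$
for all Lipschitz functions $\vp\ge0$ that vanish on $\Si$.

Our subsolutions will have the form $F=H(W)$. Here $H\ge0$ is convex and Lipschitz, $W\in W^{1,2}(\Om)\cap C^2(\Om\cup T)$, and
$$
H'(W)\,\cL W\ge-g\ \text{ in }\Om,\qquad H'(W)\,W_\nu\le0\ \text{ on }T.
$$
That such an $F$ is a subsolution is Kato's inequality. No difficulty arises at $\La$, since one can first test with $(\vp-\si)_+$ and then let $\si\to0^+$.

We recall two standard local estimates. Let $x\in\Om\cup T$, and let $r\le\de_\Si(x)$ be small. If $F$ is a subsolution with source $0$, then
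\begin{equation}\label{local-max}
F(x)\le C\,r^{-N}\int_{B_r(x)\cap B}F\,dy .
\end{equation}
This is the local maximum principle \cite[Theorem 4.1]{HL}, applied after an even reflection across $S$. Also, for small $t>0$,
\begin{equation}\label{local-h}
|h(x)|\le C\,t^{-N}\nr h\nr_{1,\Om}\quad\text{and}\quad|\na h(x)|\le C\,D/t\qquad\text{if } U(x)\ge t/2.
\end{equation}
Indeed, $\de_\Si(x)\ge t/(2L)$ by \eqref{growth}. The first bound is then \eqref{local-max} for $F=|h/\ell|$. The second is the local Schauder estimate for the problem $\De h=0$, $h_\nu=h$ (see \cite[Section 6.7]{GT}).

The next lemma transfers information from $\Si$ to the layer
$$
A_t=\{x\in\Om:t/2<U(x)<2t\}.
$$
It needs no bound on the curvature of $\Si$, because $u$ itself serves as a barrier.

\begin{lem}[Layer estimate]\label{lem:layer}
If $F$ is a subsolution with source $g$ and $t>0$ is small, then
$$
\frac1t\int_{A_t}F\,dx\le C\Bigl(1+\frac Dt\Bigr)^2\Bigl\{\int_\Si F\,dS_x+\int_\Om\min\{U,t\}\,g\,dx\Bigr\}.
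$$
\end{lem}

\begin{proof}
The functions $v=U/\ell$ and $v_0=4D-Q/\ell$ are non-negative on $\ol\Om$. They satisfy $\cL v=\cL v_0=-N\ell$, and their normal derivatives vanish on $T$. Put
$$
\tau=8\,(t+D),\qquad \psi=\tau^2\,(1-e^{-v_0/\tau}).
$$
On $A_t$ we have $v_0\le\tau$ and, by \eqref{transversal}, $\ell^2|\na v_0|=|X^Q|\ge c$. Therefore
$$
-\cL\psi=e^{-v_0/\tau}\bigl(N\ell\,\tau+\ell^2|\na v_0|^2\bigr)\ge c\,\chi_{A_t}\quad\text{in }\Om .
$$
Take $m=C\tau^2/t$, with $C$ so large that $m\,v>\tau^2\ge\psi$ on $A_t$, and set
$$
\zeta=(m\,v-\psi)_+,\qquad\vp=m\,v-\zeta=\min\{m\,v,\psi\}.
$$
Then $\zeta=\vp=0$ on $\Si$, $\zeta>0$ on $A_t$, and $0\le\vp\le C\,m\min\{U,t\}$.

We multiply $-\cL(m\,v-\psi)$ by $F\min\{\zeta/\si,1\}$ and integrate by parts. There are no boundary terms, and the term containing the gradient of $\min\{\zeta/\si,1\}$ is non-negative. Letting $\si\to0^+$, we get
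$$
\int_\Om\ell^2\lan\na F,\na\zeta\ran\,dx\le\int_{\{\zeta>0\}}F\,(mN\ell+\cL\psi)\,dx\le mN\int_\Om\ell F\,dx-c\int_{A_t}F\,dx .
$$
On the other hand,
$$
m\int_\Om\ell^2\lan\na F,\na v\ran\,dx=mN\int_\Om\ell F\,dx-m\int_\Si\ell\,u_\nu F\,dS_x .
$$
By subtraction,
$$
c\int_{A_t}F\,dx-m\int_\Si\ell\,u_\nu F\,dS_x\le\int_\Om\ell^2\lan\na F,\na\vp\ran\,dx\le\int_\Om g\,\vp\,dx .
$$
The lemma follows, because $m/t\le C(1+D/t)^2$.
\end{proof}

\subsection{The bound from below}

\begin{lem}[A pointwise bound for $Z$]\label{lem:Z-bound}
If $x\in\Om\cup T$ and $t=U(x)$ is small, then
$$
Z(x)\le C\,(1+D/t)^2\,f^{**}(t^{N-1})+CD .
$$
\end{lem}

\begin{proof}
Consider
$$
W=\frac Z\ell-\frac N2\,h+\frac{C_1D}{\ell},\qquad C_1=\frac N2\max_{\ol\Om}\ell .
$$
Since $\De(\ell h)=2\lan\na\ell,\na h\ran$, Lemma \ref{lem:Z} gives
$$
\cL W=\ell^2|\na^2h|^2\ge0\ \text{ in }\Om,\qquad W_\nu=-\frac N2\,h-\frac{C_1D}\ell\le0\ \text{ on }T.
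$$
Also, $W\le|f|+C_2D$ on $\Si$, for a suitable constant $C_2$. Thus, with $k=f^*(t^{N-1})$, the function $F=(W-C_2D-k)_+$ is a subsolution with source $0$, and $F\le(|f|-k)_+$ on $\Si$.

For $r=t/(2L)$ we have $B_r(x)\cap B\subset A_t$. Hence, \eqref{local-max} and Lemma \ref{lem:layer} yield
$$
W(x)\le C_2D+k+C\,(1+D/t)^2\,t^{1-N}\int_\Si(|f|-k)_+\,dS_x .
$$
We conclude by \eqref{rearr}.
\end{proof}

\begin{lem}\label{lem:lower}
For every small $s>0$,
$$
-\min_{\ol\Om}h\le C\,\bigl(s^{-N}\nr h\nr_{1,\Om}+sD+s^{-2}\nr f\nr_*\bigr).
$$
\end{lem}

\begin{proof}
Let $x_0$ be a minimum point of $h$ on $\ol\Om$. By \eqref{local-h}, we may assume that $U(x_0)<s$, so that $|Q(x_0)|\le s+D$. Let $\ga$ solve
$$
\ga'=-X^Q(\ga),\qquad\ga(0)=x_0.
$$
As $s$ and $D$ are small, $\ga$ is defined on $[0,s]$, and \eqref{transversal} gives
$$
c\,\si\le Q(x_0)-Q(\ga(\si))\le C\si\quad\text{for }0\le\si\le s .
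$$
If $T\ne\varnothing$, the curve stays in $\ol B$, because $X^Q$ is tangent to $S$.

On $\ol\Si$ we have $Q=h\ge h(x_0)\ge Q(x_0)$. Hence the convex set $\{Q<Q(x_0)\}$, which contains $x_*$, misses $\ol\Si$. By (C), $\ga(\si)\in\Om\cup T$ for $0<\si\le s$. Since $U=h-Q$ and $h(\ga(\si))\ge h(x_0)\ge Q(x_0)$, we also have
\begin{equation}\label{U-curve}
c\,\si\le U(\ga(\si))\le C\,(s+D).
\end{equation}

By \eqref{P-h} with $\varrho=R^2$, and since $Q=u+h$,
$$
\frac{d}{d\si}\,h(\ga(\si))=-\lan X^Q,\na h\ran=Z-\ell\,h-\frac\ell2\,|\na h|^2+h\,\lan\na\ell,\na h\ran\le Z+CD .
$$
For $\si\le sD$, we simply bound this derivative by $C$. For $sD\le\si\le s$, we have $D/U(\ga(\si))\le C/s$ by \eqref{U-curve}, and we use Lemma \ref{lem:Z-bound}. In this way,
$$
h(\ga(s))-h(x_0)\le C\,sD+C\,s^{-2}\int_0^sf^{**}\bigl((c\,\si)^{N-1}\bigr)\,d\si\le C\,sD+C\,s^{-2}\nr f\nr_* .
$$
Finally, $|h(\ga(s))|\le Cs^{-N}\nr h\nr_{1,\Om}$ by \eqref{U-curve} and \eqref{local-h}.
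\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
There is nothing to prove if $D=0$. Otherwise, Lemmas \ref{lem:upper} and \ref{lem:lower} and the bound $\ve\le C\nr f\nr_*$ give
$$
D\le C\,sD+C\,s^{-N}\bigl(\nr h\nr_{W^{1,1}(\Om)}+\nr f\nr_*\bigr).
$$
It is enough to fix $s$ so small that $Cs\le1/2$.
\end{proof}

\section{Optimal stability results}\label{sec:stability}

\subsection{Improving the center}

We now show that, if $\ve$ is much smaller than $D_z$, a change of center makes the $W^{1,1}$-norm in Theorem \ref{thm:sup} much smaller than $D_z$ too.

\begin{prop}\label{prop:center}
Let $t>0$ be small, and let $z\in\cZ$ satisfy $0<D_z\le t^2$ and $\ve\le t^2D_z$. Then there is $z'\in\cZ$ such that
$$
|z'-z|\le C\,D_z\qquad\text{and}\qquad\nr h_{z'}\nr_{W^{1,1}(\Om)}\le C\,t^{1/4}D_z .
$$
\end{prop}

\begin{proof}
We keep the notation of Section \ref{sec:uniform}. The constants below do not depend on $t$.

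\emph{Step 1: $P$ is small on $A_t$.} Let $W=Z/\ell$. By \eqref{P-h}, $|W|\le C(|h|+|\na h|)$. Hence, by \eqref{energy} and \eqref{local-h},
$$
\nr W\nr_{2,\Om}\le CD,\qquad |W|\le\ka\ \text{ on }A_t,\quad\text{where }\ka=CD/t .
$$
Define $H(s)=s^2$ for $|s|\le\ka$, and $H(s)=2\ka|s|-\ka^2$ otherwise. This function is convex, with $H(s)\le2\ka|s|$ and $|H'(s)|=2\min\{|s|,\ka\}$. By Lemma \ref{lem:Z}, $H(W)$ is a subsolution with source
$$
g=C\,\bigl(\ka\,\ell\,|\na^2h|^2+|W|\,|\na h|\bigr),
$$
and $H(W)\le2\ka|f|$ on $\Si$. Moreover, $\int_\Om\ell\,U|\na^2h|^2dx\le C\ve$ by \eqref{identity}. Lemma \ref{lem:layer} and \eqref{energy} then give
$$
\frac1t\int_{A_t}W^2dx\le C\,(\ka\,\ve+tD^2)\le C\,tD^2 .
$$
Since $|P-W|\le Ct\,|\na h|$ on $A_t$, we conclude that
\begin{equation}\label{P-layer}
\int_{A_t}P^2dx\le C\,t^2D^2 .
\end{equation}

\emph{Step 2: $\na^2h$ is small.} By \eqref{P-h}, $\lan\na h,\na u\ran=h-P-\frac12|\na h|^2$. On $A_t$ we have $|\na h|^2\le CD^2/t^2\le CD$, and so
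$$
|\lan X^h,\na u\ran|\le C\,(|P|+D)\quad\text{on }A_t .
$$
Choose a convex function $\phi\in C^2$ with $\phi=0$ on $[0,t/2]$, $\phi'=1$ on $[2t,\infty)$, and $\phi''\le C/t$. Then $\phi(s)\ge(s-2t)_+$. Also, $|A_t|\le Ct$, because $A_t\subset\{|Q|\le3t\}$. From \eqref{identity-loc} and \eqref{P-layer} we infer that
\begin{equation}\label{hess-small}
\int_\Om(U-2t)_+|\na^2h|^2dx\le\frac Ct\int_{A_t}(P^2+D\,|P|)\,dx\le C\,t^{1/2}D^2 .
\end{equation}

\emph{Step 3: $h$ is nearly affine.} The set $K=\{x\in B:Q(x)<-3t\}$ is convex and contains a ball of radius $c$ centered at $x_*$. Hence it satisfies a uniform cone condition with controlled parameters. By (C), $K\subset\Om$, and $|\Om\setminus K|\le|\{|Q|\le3t\}|\le Ct$. In $K$ we have
$$
U-2t\ge-Q-3t\ge c\,\de_{\pa K}.
$$
We apply the first inequality in \eqref{HP} on $K$ to the derivatives of $h$, and then to $h-\lan b,x\ran$, where $b=(\na h)_K$. By \eqref{hess-small}, we obtain an affine function $\la(x)=\lan b,x\ran+b_0$ such that $\nr h-\la\nr_{W^{1,2}(K)}\le Ct^{1/4}D$. By \eqref{energy}, $|b|+|b_0|\le CD$. On $\Om\setminus K$ we use H\"older's inequality and \eqref{energy}, and we arrive at
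\begin{equation}\label{affine}
\nr h-\la\nr_{W^{1,1}(\Om)}\le C\,t^{1/4}D .
\end{equation}

\emph{Step 4: the new center.} Formula \eqref{P-h} can be written as
$$
P=b_0+\lan b,z\ran+(h-\la)-\lan\na Q,\na(h-\la)\ran+\tfrac12|\na h|^2 .
$$
By \eqref{identity}, $|\int_\Om\ell P\,dx|\le C\ve$. Together with \eqref{affine} and \eqref{energy}, this gives
\begin{equation}\label{b0}
|b_0+\lan b,z\ran|\le C\,(\ve+t^{1/4}D+D^2)\le C\,t^{1/4}D .
\end{equation}

If $T=\varnothing$, we set $z'=z+b$. If $T\ne\varnothing$, the function $w=h-\la$ satisfies $w_\nu-w=b_0$ on $T$. Then Proposition \ref{prop:rough}(ii), \eqref{affine} and \eqref{b0} give $|b_0|+|\lan b,z\ran|\le Ct^{1/4}D$. Hence $\bigl||z+b|-|z|\bigr|\le Ct^{1/4}D$, and we let $z'$ be the radial projection of $z+b$ on $\cZ$.

In both cases $|z'-z-b|\le Ct^{1/4}D$, and
$$
h_{z'}=(h-\la)+b_0+\lan b,z\ran-\lan z'-z-b,x-z\ran+\tfrac12|z'-z|^2 .
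$$
The conclusion follows from \eqref{affine} and \eqref{b0}.
\end{proof}

\subsection{The stability estimates}\label{subsec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $z\mapsto D_z$ is continuous, and it is coercive when $\cZ=\RR^N$. Let $z$ minimize it on $\cZ$. We claim that
\begin{equation}\label{claim}
D_z\le C\,\nr f\nr_* .
\end{equation}
This implies the theorem, because $\bigl||x-z|-R\bigr|\le2|h_z(x)|/R$ on $\ol\Si$.

Let $C_1$ and $C_2$ be the constants in Theorem \ref{thm:sup} and Proposition \ref{prop:center}. Fix a small $t$ such that $C_1C_2\,t^{1/4}\le1/2$. Recall that $\ve\le C\nr f\nr_*$. Since $D_z\le C$, \eqref{claim} is trivial if $\ve\ge c$. By Proposition \ref{prop:rough}, we may therefore assume that $D_z\le t^2$. The claim is also clear if $D_z=0$ or $\ve>t^2D_z$.

In the remaining case, let $z'$ be given by Proposition \ref{prop:center}. Then $D_{z'}\le CD_z\le Ct^2$, so that Theorem \ref{thm:sup} applies to $z'$, provided $t$ was fixed small enough. By minimality,
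$$
D_z\le D_{z'}\le C_1\bigl(C_2\,t^{1/4}D_z+\nr f\nr_*\bigr)\le\tfrac12\,D_z+C_1\nr f\nr_*,
$$
which gives \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Here constants may also depend on $p$. Let $g=u_\nu^2-R^2$ and $\de=\nr g\nr_{p,\Si}$. It suffices to show that $\nr g\nr_*\le C\,\Psi_{N,p}(\de)$. As $|g|\le L^2$, we may assume that $0<\de\le1/2$. By H\"older's inequality,
$$
g^{**}(t^{N-1})\le\min\bigl\{L^2,\ \de\,t^{-(N-1)/p}\bigr\}.
$$
Integration over $(0,1)$ gives the desired bound, except when $p=N-1\ge2$. In that case, we use H\"older's inequality and Hardy's inequality $\nr g^{**}\nr_{L^p(0,\infty)}\le\frac p{p-1}\,\de$ to get
$$
\nr g\nr_*\le L^2\de+\frac1p\int_{\de^p}^1g^{**}(s)\,s^{1/p-1}ds\le L^2\de+C\,\de\,\Bigl(\log\frac1\de\Bigr)^{1-1/p}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:serrin}]
The two sides scale in the same way, so we may assume that $d_\Om=1/4$ and $\ol\Om\subset B_+$. As $\rho_e-\rho_i\le d_\Om$, we may also assume that $\max_\Ga u_\nu-\min_\Ga u_\nu\le1$. The mean value of $u_\nu$ is $N|\Om|/|\Ga|$, which is at most $1$ by the isoperimetric inequality. Since $|\na u|^2$ is subharmonic and $u=0$ on $\Ga$, (H) holds with $L=2$. By \eqref{def-R}, $R$ lies between the extrema of $u_\nu$. It remains to apply Theorem \ref{thm:Lp} with $p=\infty$.
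\end{proof}

\subsection{Optimality of the rates}

We perturb a symmetric solution by potentials whose poles lie just below the vertex of the cap.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In Steps 1--3, the constants depend only on $N$. Let
$$
z_0=\sqrt2\,e_N,\qquad Q(x)=\tfrac12(|x-z_0|^2-1),\qquad x_0=(\sqrt2-1)\,e_N,\qquad y_s=x_0-s\,e_N,
$$
and write $d=|x-x_0|$. Set $\Phi(s)=s^{2-N}$ if $N\ge3$, and $\Phi(s)=\log(2/s)$ if $N=2$. Let $r>0$ be small, and let $\mu$ be a positive measure on $[r,1/4]$, of total mass $|\mu|$, such that
\begin{equation}\label{mu}
J:=\int\Phi(s)\,d\mu(s)\le\eta\,r,\qquad\int s^{1-N}d\mu(s)\le\eta .
\end{equation}
Here $\eta=\eta(N)>0$ is a small constant.

\emph{Step 1: the domains.} Let $k(x)=\int\Phi(|x-y_s|)\,d\mu(s)$ and $k_0(x)=k(x)+k(-x)$. On $S$, the function $\pa_\nu k_0-k_0$ is even, and its derivatives of each order are $O(|\mu|)$. The operator $\pa_\nu-1$ multiplies a homogeneous harmonic polynomial of degree $j$ by $j-1$, and an even function has no component of degree one. Hence there is a harmonic function $k_1\in C^\infty(\ol B)$, with $\nr k_1\nr_{C^1(\ol B)}\le C|\mu|$, such that $w=k_0+k_1$ satisfies $w_\nu=w$ on $S$.

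On the convex set $E=\{x\in\ol B:x_N\ge\sqrt2-1-r/2\}$, we have $d\le1$ and $|x-y_s|\ge c\,(d+s)$ for $r\le s\le1/4$. Thus, on $E$,
$$
|w|\le C\eta\,r,\qquad|\na w|\le C\eta,\qquad|w-k|+|\na(w-k)|\le C|\mu| .
$$
Set $u=Q+w$, and let $\Om$ be the set of interior points of $E$ at which $u<0$. For small $\eta$, we have $u>0$ on the flat part of $\pa E$, where $Q\ge r/2$. Also, $u_{x_N}\le1-\sqrt2+C\eta\le-c$ on $E$. Therefore $\Om$ is the part of $B$ lying above a smooth graph $\Si$. This graph is within distance $Cr$ of the cap $B\cap\{Q=0\}$, and is $C\eta$-close to it in the $C^1$ sense.

The cap meets $S$ orthogonally. So, for small $\eta$ and $r$, $\Om$ is a domain of the required type, and it satisfies the cone condition with parameters depending only on $N$. The function $u$ is smooth on $\ol\Om$, solves \eqref{problem}, and has Lipschitz constant at most $C$.

\emph{Step 2: the deviation.} On $\Si$ we have $Q=-w$, and hence
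$$
\tfrac12\,(u_\nu^2-1)=-w+\lan\na Q,\na w\ran+\tfrac12|\na w|^2 .
$$
Moreover, $\lan\na Q(x),x-y_s\ran=Q(x)-Q(y_s)+\frac12|x-y_s|^2$, where $|Q(x)|+|Q(y_s)|\le Cs$ for $x\in\Si$. It follows that, on $\Si$,
\begin{equation}\label{dev}
|u_\nu^2-1|\le C\int\Bigl[\Phi(d+s)+\frac{s}{(d+s)^N}\Bigr]d\mu(s)+C\Bigl[\int\frac{d\mu(s)}{(d+s)^{N-1}}\Bigr]^2 .
\end{equation}
By \eqref{def-R}, $|R-1|\le C\nr u_\nu^2-1\nr_{1,\Si}$. Hence $\de_r\le C\nr u_\nu^2-1\nr_{p,\Si}$.

\emph{Step 3: the distance from spheres.} Fix any $z\in\RR^N$ and put $\rho=\rho_e-\rho_i$. We claim that
\begin{equation}\label{rho-below}
\rho\ge c\,J-C\,|\mu| .
\end{equation}
Since $J\le1$, we may assume that $\rho+|\mu|$ is small. Write
$$
\frac{|x-z|^2-\rho_i^2}{1+|z|}=\al\,Q(x)+\la(x),\qquad\al=\frac2{1+|z|},
$$
where $\la$ is affine. As $\na\la=\al\,(z_0-z)$, we have $\al+|\na\la|\ge c$. On $\Si$ the left-hand side lies in $[0,2\rho]$, so that $|\la-\al w|\le2\rho$ there.

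The set $\Si\cap\{d\ge1/4\}$ contains the vertices of an $N$-simplex of volume at least $c$, and $|w|\le C|\mu|$ at these points. Thus $|\la|+|\na\la|\le C(\rho+|\mu|)$ on $\ol B$. Consequently $\al\ge c$, and $|w|\le C(\rho+|\mu|)$ on all of $\Si$. At the point where $\Si$ meets the $x_N$-axis we have $d\le Cr$, and hence $w\ge cJ-C|\mu|$. This proves \eqref{rho-below}.

\emph{Step 4: the choice of $\mu$.} In each of the following cases, \eqref{mu} holds for small $r$. We use \eqref{dev} and \eqref{rho-below}, with constants independent of $r$ and $z$.

(a) If $p<N-1$, so that $N\ge3$, let $\mu$ be the mass $\eta\,r^{N-1}$ placed at $s=r$. Then
$$
|u_\nu^2-1|\le C\,r^{N-1}(d+r)^{2-N}+C\,r^N(d+r)^{-N}.
$$
The right-hand side is bounded by $C$, and its integral on $\Si$ is at most $Cr^{N-1}$. So $\de_r\le Cr^{(N-1)/p}$, while $\rho\ge c\,r$.

(b) If $N=2$ and $p=1$, let $\mu$ be the mass $r^2$ placed at $s=r$. Then $|u_\nu^2-1|\le Cr^2[\Phi(d+r)+r\,(d+r)^{-2}]$. So $\de_r\le Cr^2$, while $\rho\ge c\,r^2\log(1/r)$.

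(c) If $p=N-1\ge2$, let $d\mu=r^2s^{N-3}ds$ on $[r,1/4]$. Both integrals in \eqref{dev} are at most $Cr^2\int_r^\infty(d+s)^{-2}ds=Cr^2/(d+r)$. So $\de_r\le Cr^2[\log(1/r)]^{1/(N-1)}$, while $\rho\ge c\,r^2\log(1/r)$.

(d) If $p>N-1$, let $\mu$ be the mass $r^2$ placed at a fixed point $s_1\in(0,1/4]$. We choose $s_1$ so that $c\,\Phi(s_1)\ge2C$, with $c,C$ as in \eqref{rho-below}. Then $\de_r\le Cr^2$, while $\rho\ge c\,r^2$.

Since $\Psi_{N,p}$ is increasing, in all cases $\rho\ge c\,\Psi_{N,p}(\de_r)$, and $\de_r\to0$ as $r\to0$. Finally, $\de_r>0$ by Theorem \ref{thm:Lp}, because $\rho>0$ for every $z$.
\end{proof}

\appendix

\section{A consequence of the uniform cone condition}\label{app}

The following lemma, used in Proposition \ref{prop:rough}, prevents $\Om$ from resembling a ball that touches $S$ along a tiny patch. Its proof relies only on (H) and \eqref{growth}.

\begin{lem}\label{lem:T}
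Assume {\rm(H)}. If $T\ne\varnothing$, then the diameter of $T$ is at least $a$.
\end{lem}

\begin{proof}
Suppose not. Then there is a single cone $\cC_\om$ such that $\ol T+\cC_\om\subset\Om$. Let $y$ maximize $\lan\om,\cdot\ran$ on $\ol T$. Since $y+\cC_\om\subset B$, we have $\lan\om,y\ran<0$. The only local maximum point of $\lan\om,\cdot\ran$ on $S$ is $\om$, and so $y\in\La$.

Near $y$, the set $T$ contains one of the two sides of $\La$ in $S$. Let $n$ be the unit vector, tangent to $S$ and normal to $\La$ at $y$, such that $-n$ points to that side. By maximality, $\lan\om,n\ran\ge0$. Thus the open cone $\cC_\om$ contains a vector $\om'$ with $\lan\om',n\ran>0>\lan\om',y\ran$. Consider the wedge
$$
\mathcal W=\bigl\{\xi\in\RR^N:\lan\xi,n\ran<\ka\,|\lan\xi,y\ran|\bigr\},\qquad\ka=\frac{\lan\om',n\ran}{|\lan\om',y\ran|}>0 .
$$
Its opening is larger than $\pi$. Hence the first Dirichlet eigenvalue of $\mathcal W\cap S$ is less than $N-1$, which is that of a hemisphere. The same is true for some smooth domain $G$ compactly contained in $\mathcal W\cap S$. If $\vp>0$ is the first eigenfunction of $G$, then $|\xi|^\al\vp(\xi/|\xi|)$ is harmonic in the cone over $G$, for some $\al\in(0,1)$.

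Let $\Om^*$ be the image of $\Om$ under the inversion $x\mapsto x/|x|^2$, and consider the open set $\widehat\Om=\Om\cup T\cup\Om^*$. We claim that $y+\xi\in\widehat\Om$ whenever $\xi/|\xi|\in\ol G$ and $|\xi|>0$ is sufficiently close to $0$. Indeed, if $y+\xi\in\ol B$, we can write $y+\xi=x+s\,\om'$, with $x\in S$ near $y$ and $s\ge0$. Then $|x-y|+s=O(|\xi|)$ and
$$
\lan x-y,n\ran=\lan\xi,n\ran-\ka\,|\lan\xi,y\ran|+o(|\xi|)\le-c_G\,|\xi|
$$
for some $c_G>0$. As $\La$ is of class $C^1$, we get $x\in T$, and so $y+\xi\in\Om\cup T$. If $y+\xi\notin\ol B$, the same argument applies to the inverted point, because the differential of the inversion at $y$ is a reflection that preserves $\mathcal W$.

Extend $U$ to $\widehat\Om$ by its Kelvin transform $|x|^{2-N}U(x/|x|^2)$. The extension $\widehat U$ is continuous and positive, and it is superharmonic in $\Om$ and in $\Om^*$. Across $T$, its radial derivative jumps down from $U$ to $(1-N)\,U$. So $\widehat U$ is superharmonic in $\widehat\Om$. By comparison in a truncated cone over $G$, $\widehat U(y+\xi)$ is bounded below near $\xi=0$ by a positive multiple of $|\xi|^\al\vp(\xi/|\xi|)$. But $\widehat U(y+\xi)=O(|\xi|)$, since $U$ is Lipschitz and $U(y)=0$. As $\al<1$, this is a contradiction.
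\end{proof}

\end{document}
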